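\documentclass[a4paper,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9in},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assp}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\begin{frontmatter}

\title{A short proof of the numerical approximation theorem for the invariant measure of McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Li, Liu and Wang proved that the truncated Euler--Maruyama particle scheme approximates a dissipative McKean--Vlasov equation with superlinear coefficients uniformly in time, with order $1/2$ in $L^q$, and that its invariant measure approximates the exact one at the same rate. We derive these results from a single inequality for one Euler step. Applied to two numerical solutions, it gives ergodicity. Applied to a numerical and an exact solution, it gives the error bound. The proof needs neither moment bounds for the scheme nor a propagation of chaos theorem. It covers the whole original range of parameters, and raises the upper limit on the truncation exponent from $1/3$ to $1/2$.
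\end{abstract}

\begin{keyword}
McKean--Vlasov stochastic differential equations; Truncated Euler--Maruyama scheme; Uniform-in-time strong convergence; Invariant probability measure.
\end{keyword}
\end{frontmatter}

\section{Introduction}

Consider the McKean--Vlasov stochastic differential equation (MV-SDE)
\begin{equation}\label{mv}
\dd X_t=f(X_t,\mathcal L^X_t)\,\dd t+g(X_t,\mathcal L^X_t)\,\dd B_t,\qquad t\ge0,
\end{equation}
where $\mathcal L^X_t$ is the law of $X_t$. Under uniform dissipativity, such an equation converges exponentially to a unique invariant measure $\mu^*$ (Wang \cite{Wang}). To compute $\mu^*$, one replaces the law by the empirical measure of an interacting particle system (IPS) of size $M$, and discretizes time with step $\Delta$. For superlinear coefficients the plain Euler--Maruyama scheme may diverge \cite{RES}. One remedy is to project each iterate onto a large ball, as Beyn--Isaak--Kruse \cite{BIK} and Li--Mao--Yin \cite{LMY} did for ordinary SDEs.

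Cui--Li--Liu--Wang \cite{CLLW} studied the resulting truncated Euler--Maruyama (TEM) particle scheme. Their main theorem \cite[Theorem 5.16]{CLLW} says that the scheme has a unique invariant measure $\mu^{\Delta,M,*}$, whose one-particle marginal satisfies
\[
\W_q^q\big(\Gamma_1\mu^{\Delta,M,*},\mu^*\big)\le C\big(\Delta^{q/2}+\Upsilon_{M,q,p,d}\big),
\]
where $\Upsilon_{M,q,p,d}$ is the Fournier--Guillin rate. The same bound holds for the strong error, uniformly in time \cite[Theorems 5.14 and 5.15]{CLLW}. Their proof rests on four separate long-time estimates: moment bounds for the scheme, contractivity of the scheme, propagation of chaos, and the discretization error of the IPS.

Related long-time results follow a similar plan. The $L^q$ convergence theorem of Wu--Wang \cite{WW} for ordinary SDEs takes uniform moment bounds for the scheme as a hypothesis, to be verified separately. Liu--Hu--Gan \cite{LHG} developed a mean-square version for MV-SDEs, combined it with propagation of chaos, and applied it to a projected Euler scheme. For tamed schemes, Soni--Neelima--Kumar--dos Reis \cite{SNKR} proved ergodicity, and Sun--Zhang--Song \cite{SZS} approximated the invariant measure in the presence of jumps, again through propagation of chaos.

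The closest work in method is \cite{BIK}. There the error is propagated by the scheme, and the local error is evaluated along the exact solution, so that only exact moments are needed. That argument is on a finite horizon and, as its authors explain, is confined to $L^2$ because it uses orthogonality of conditional expectations. We adopt this strategy and replace orthogonality by an $L^q$ inequality. The contributions of this paper are the following.

\begin{itemize}
\item We prove an $L^q$ estimate for one perturbed Euler step (Lemma \ref{step}). The whole drift increment is added before the noise is run. The drift is then squared exactly, as in $L^2$, and the noise costs only the factor $q-1$ that the dissipativity assumption allows for.
\item Ergodicity and both strong error bounds follow from this estimate. Independent copies of \eqref{mv} are treated as an approximate solution of the particle scheme, so the sampling error is just part of the local error. None of the four estimates above needs a proof of its own: two are not used, and the other two are instances of Lemma \ref{step}.
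\item We recover \cite[Theorems 5.14--5.16]{CLLW} under weaker conditions on the parameters (Remark \ref{compare}). The moment and ergodicity theorems \cite[Theorems 5.2 and 5.11]{CLLW} are by-products (Remark \ref{moments}).
\end{itemize}

Several ingredients are known. The case $A=0$ of Lemma \ref{ito} is a moment inequality of the type due to Zakai \cite{Zakai}; see Hudde--Hutzenthaler--Mazzonetto \cite{HHM} for general versions. Our auxiliary process $A$ gives a perturbed form of the classical Gaussian bound $\|x+GB_t\|_q^2\le|x|^2+(q-1)t|G|^2$. It\^o's formula along the noise part of a step is used for moment bounds in \cite{SDAE}. Sampling and discretization errors are treated simultaneously, for another class of equations, in \cite{KMS}. The case distinction leading to \eqref{rec2} comes from \cite{CLLW}; we add the observation that it needs no numerical moments. Beyond standard facts, we quote only the well-posedness of the equations and the Fournier--Guillin bound, on both of which \cite{CLLW} also relies. We do not revisit the finite-horizon results of \cite{CLLW} or its Theorem 5.5, which have different hypotheses.

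Section \ref{s2} contains the assumptions and the estimates for exact solutions. Section \ref{s3} defines the scheme and proves the one-step estimate. Section \ref{s4} proves the main theorem, and Section \ref{s5} gives an example.

\section{Notations and Preliminaries}\label{s2}

We work on a filtered probability space satisfying the usual conditions, enlarged when necessary to carry $\mathcal F_0$-measurable initial data. The symbol $|\cdot|$ is the Euclidean or Frobenius norm. Let $\mathcal P_r$ be the space of probability measures with $|\mu|_r:=(\int|x|^r\mu(\dd x))^{1/r}<\infty$. It is complete under the Wasserstein distance $\W_r$. For a random variable, $\|\xi\|_r=(\E|\xi|^r)^{1/r}$. For an $M$-tuple $\xi=(\xi^1,\dots,\xi^M)$ we put
\[
\|\xi\|_r=\max_{1\le i\le M}\|\xi^i\|_r,\qquad \mathcal E(\xi)=\frac1M\sum_{i=1}^M\boldsymbol\delta_{\xi^i}.
\]
Since $\W_2^2(\mathcal E(\xi),\mathcal E(\eta))\le\frac1M\sum_i|\xi^i-\eta^i|^2$, Minkowski's inequality in $L^{r/2}$ gives
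\begin{equation}\label{emp}
\big\|\W_2(\mathcal E(\xi),\mathcal E(\eta))\big\|_r\le\|\xi-\eta\|_r,\qquad r\ge2.
\end{equation}
Constants $C$ may depend on the fixed parameters and on $\|X_0\|_p$, but never on $M$, $\Delta$ or time.

The coefficients $f:\RR^d\times\mathcal P_2\to\RR^d$ and $g:\RR^d\times\mathcal P_2\to\RR^{d\times m}$ satisfy the following conditions for all values of their arguments. These are Assumptions 4, 5 and 7 of \cite{CLLW}. We abbreviate $f_j=f(x_j,\mu_j)$ and $g_j=g(x_j,\mu_j)$.

\begin{assp}\label{A1}
For some $\alpha,L>0$,
\[
|f_1-f_2|\le L\big((1+|x_1|^\alpha+|x_2|^\alpha)|x_1-x_2|+\W_2(\mu_1,\mu_2)\big).
\]
\end{assp}

\begin{assp}\label{A2}
For some $p\ge2$, $\lambda_1>\lambda_2\ge0$ and $K\ge0$,
\[
2x^Tf(x,\mu)+(p-1)|g(x,\mu)|^2\le-\lambda_1|x|^2+\lambda_2|\mu|_2^2+K.
\]
\end{assp}

\begin{assp}\label{A3}
For some $p_0\ge2$ and $\bar\lambda_1>\bar\lambda_2\ge0$,
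\[
2(x_1-x_2)^T(f_1-f_2)+(p_0-1)|g_1-g_2|^2\le-\bar\lambda_1|x_1-x_2|^2+\bar\lambda_2\W_2^2(\mu_1,\mu_2).
\]
\end{assp}

\begin{rem}\label{growth}
Assumption \ref{A3} gives $|g_1-g_2|\le|x_1-x_2|+|f_1-f_2|+\bar\lambda_2^{1/2}\W_2(\mu_1,\mu_2)$. Hence $g$ also satisfies Assumption \ref{A1}, with another constant. Assumptions \ref{A1} and \ref{A2} give
\begin{equation}\label{gr}
|f(x,\mu)|\le C(1+|x|+|\mu|_2)^{\alpha+1},\qquad |g(x,\mu)|^2\le C(1+|x|+|\mu|_2)^{\alpha+2}.
\end{equation}
\end{rem}

Let $(X_0^i,B^i)$, $1\le i\le M$, be independent copies of $(X_0,B)$, where $X_0\in L^p$. We consider two systems of the form
\begin{equation}\label{Z}
\dd Z^i_t=f(Z^i_t,\nu_t)\,\dd t+g(Z^i_t,\nu_t)\,\dd B^i_t,\qquad Z_0^i=X_0^i.
\end{equation}
The choice $\nu_t=\mathcal E(Z_t)$ gives the IPS, written $Z^i=X^{i,M}$. The choice $\nu_t=\mathcal L^X_t$ gives independent copies of \eqref{mv}, written $Z^i=X^i$. In both cases $\big\||\nu_t|_2\big\|_p\le\|Z_t\|_p$.

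For well-posedness we use \cite[Theorem 2.1]{KNRS}. Suppose that $p>2$, $X_0\in L^p$, $f$ is continuous in $x$, and
\begin{align*}
2x^Tf+(p-1)|g|^2&\le C(1+|x|^2+|\mu|_2^2),\\
2(x_1-x_2)^T(f_1-f_2)+|g_1-g_2|^2&\le C\big(|x_1-x_2|^2+\W_2^2(\mu_1,\mu_2)\big).
\end{align*}
Then \eqref{mv} has a unique strong solution, and $\|X_t\|_p$ is locally bounded in $t$. Summing our assumptions over $i$ shows that this also applies to the IPS, viewed as an SDE on $(\RR^d)^M$. As usual, the Yamada--Watanabe theorem for the equation with frozen laws shows that $\mathcal L^X_t$ depends only on $\mathcal L^X_0$. Thus $\mathrm P_t^*\mathcal L^X_0=\mathcal L^X_t$ defines a semigroup on $\mathcal P_p$; cf.\ \cite{Wang}.

For $q\ge2$, define the sampling error of $\mu\in\mathcal P_q$ by
\[
\varepsilon_M(\mu)=\big\|\W_2(\mathcal E(\zeta),\mu)\big\|_q,\qquad \zeta\sim\mu^{\otimes M}.
\]

\begin{lemma}[{\cite[Theorem 1]{FG}}]\label{fg}
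If $p>2q\ge4$ and $\mu\in\mathcal P_p(\RR^d)$, then
$\varepsilon_M(\mu)^q\le\E\W_q^q(\mathcal E(\zeta),\mu)\le C_{p,q,d}\,|\mu|_p^q\,\Upsilon_{M,q,p,d}$, where
\[
\Upsilon_{M,q,p,d}=M^{-(p-q)/p}+\begin{cases}M^{-1/2},&q>d/2,\\ M^{-1/2}\log(1+M),&q=d/2,\\ M^{-q/d},&q<d/2.\end{cases}
\]
\end{lemma}

The next lemma is our only use of It\^o's formula.

\begin{lemma}\label{ito}
Let $r\ge2$, and let $\dd U=a\,\dd t+b\,\dd B$ be an It\^o process on $[s,t]$. Let $A\ge0$ be adapted with $C^1$ paths, and let $V\ge0$ be progressively measurable. If
\[
2U^Ta+(r-1)|b|^2+A'\le V,
\]
then $S=|U|^2+A$ satisfies $\|S_t\|_{r/2}\le\|S_s\|_{r/2}+\int_s^t\|V_v\|_{r/2}\,\dd v$.
\end{lemma}

\begin{proof}
Put $n=r/2$ and assume that the right side is finite. Adding an arbitrarily small constant to $A$, we may suppose that $S$ is bounded away from $0$. Since $\dd\langle S\rangle\le4S|b|^2\dd t$, the drift of $S^n$ is at most
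\[
nS^{n-1}\big(2U^Ta+|b|^2+A'+(r-2)|b|^2\big)\le nS^{n-1}V.
\]
Let $\tau_j$ localize the martingale part of $S^n$, with $S\le j$ on $[s,\tau_j)$. The function $y(v)=\E S^n_{v\wedge\tau_j}$ is bounded, and H\"older's inequality gives
\[
y(v)\le z(v):=\E S_s^n+n\int_s^vy(w)^{1-1/n}\|V_w\|_n\,\dd w.
\]
Hence $(z^{1/n})'\le\|V\|_n$ almost everywhere. Integrate, let $j\to\infty$, and apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{exact}
Let Assumptions \ref{A1}--\ref{A3} hold with $p\ge\alpha+2$. Put $K_*^2=K/(\lambda_1-\lambda_2)$ and $r=2p/(\alpha+2)$. Both systems \eqref{Z} satisfy
\begin{equation}\label{ex}
\|Z_t\|_p\le\|X_0\|_p\vee K_*,\qquad \|Z_t-Z_s\|_r\le C|t-s|^{1/2},\qquad s,t\ge0.
\end{equation}
Moreover, \eqref{mv} has a unique invariant measure $\mu^*\in\mathcal P_p$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{ito} three times with $A=0$. First take $U_t=e^{\lambda_1t/2}Z^i_t$ and exponent $p$. Assumption \ref{A2} gives
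\[
e^{\lambda_1t}\|Z_t\|_p^2\le\|X_0\|_p^2+\int_0^te^{\lambda_1v}\big(\lambda_2\|Z_v\|_p^2+K\big)\dd v.
\]
By Gronwall's lemma, $\|Z_t\|_p^2$ is at most a convex combination of $\|X_0\|_p^2$ and $K_*^2$.

Next take $U_t=Z^i_t-Z^i_s$, $t\ge s$, and exponent $r$. By \eqref{gr} we may choose $V_t=C(1+|Z^i_s|+|Z^i_t|+|\nu_t|_2)^{\alpha+2}$. Its norm in $L^{r/2}$ is at most $C$, which proves the second bound.

Finally, let $X,X'$ solve \eqref{mv} with the same noise and optimally coupled initial values. Take $U_t=e^{\bar\lambda_1t/2}(X_t-X'_t)$ and exponent $2$. Assumption \ref{A3} and Gronwall's lemma show that $\mathrm P_t^*$ contracts $\W_2$ by the factor $e^{-(\bar\lambda_1-\bar\lambda_2)t/2}$. The set $\{\mu:|\mu|_p\le K_*\}$ is closed in $\mathcal P_2$, and is preserved by \eqref{ex}. The commuting strict contractions $\mathrm P^*_t$, $t>0$, therefore have a common fixed point in it. By contractivity it is the only one in $\mathcal P_p$.
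\end{proof}

\section{TEM Scheme and One-step Estimate}\label{s3}

Fix $\kappa\in(0,1/2)$ and $0<c_1\le c_2$. For $\Delta\in(0,1]$, choose a radius $R$ with
\begin{equation}\label{radius}
c_1\Delta^{-\kappa}\le R^\alpha\le c_2\Delta^{-\kappa}.
\end{equation}
This includes the radius of \cite[Remark 4.2]{CLLW}, where $R^\alpha=c\Delta^{-\kappa}-1$ for a constant $c>1$. Let $\pi$ be the projection of $\RR^d$ onto the closed ball of radius $R$ about $0$. It is $1$-Lipschitz, and we let it act on tuples coordinatewise. Put $t_k=k\Delta$. For $x\in(\RR^d)^M$, define
\begin{gather*}
\mathbf f^i(x)=f(x^i,\mathcal E(x)),\qquad \mathbf g^i(x)=g(x^i,\mathcal E(x)),\\
\Phi^i_k(x)=x^i+\Delta\mathbf f^i(x)+\mathbf g^i(x)(B^i_{t_{k+1}}-B^i_{t_k}).
\end{gather*}
The TEM scheme of \cite{CLLW} is
\begin{equation}\label{tem}
\bar Y_0=(X_0^1,\dots,X_0^M),\qquad Y_k=\pi\bar Y_k,\qquad \bar Y_{k+1}=\Phi_k(Y_k).
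\end{equation}
By Assumption \ref{A1} and \eqref{emp}, with $\ell=2L(1+R^\alpha)$,
\begin{equation}\label{lip}
\|\mathbf f(\pi\xi)-\mathbf f(\pi\eta)\|_r\le\ell\|\xi-\eta\|_r,\qquad r\ge2.
\end{equation}
Fix any $\gamma\in(0,\bar\lambda_1-\bar\lambda_2)$. Since $\kappa<1/2$, there is $\Delta_0\in(0,1]$ such that
\begin{equation}\label{small}
\bar\lambda_1\Delta\le1\quad\text{and}\quad 2\Delta\ell^2\le\bar\lambda_1-\bar\lambda_2-\gamma\qquad\text{for all }\Delta\le\Delta_0.
\end{equation}

\begin{lemma}[One-step estimate]\label{step}
Let Assumptions \ref{A1} and \ref{A3} hold, $\Delta\le\Delta_0$ and $2\le q<p_0$. Let $\xi,\eta$ be $\mathcal F_{t_k}$-measurable tuples in $L^q$ with $\eta=\pi\eta$. Let $\sigma^i$ be progressively measurable with $\int_{t_k}^{t_{k+1}}\|\sigma_s\|_q^2\,\dd s<\infty$, and put $J^i=\int_{t_k}^{t_{k+1}}\sigma^i_s\,\dd B^i_s$. Then, with $c_q=(q-1)(p_0-1)/(p_0-q)$,
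\[
\|\Phi_k(\xi)-\Phi_k(\eta)+J\|_q^2\le(1-\gamma\Delta)\|\xi-\eta\|_q^2+2\Delta^2\|\mathbf f(\xi)-\mathbf f(\pi\xi)\|_q^2+c_q\int_{t_k}^{t_{k+1}}\|\sigma_s\|_q^2\,\dd s.
\]
If $\sigma=0$, this also holds for $q=p_0$, without the last term.
\end{lemma}

\begin{proof}
Fix $i$, and write $w=\xi^i-\eta^i$, $F=\mathbf f^i(\xi)-\mathbf f^i(\eta)$ and $G=\mathbf g^i(\xi)-\mathbf g^i(\eta)$. On $[t_k,t_{k+1}]$ set
\[
U_t=w+\Delta F+\int_{t_k}^t(G+\sigma^i_s)\,\dd B^i_s,\qquad A_t=(p_0-1)(t_{k+1}-t)|G|^2.
\]
Young's inequality gives $(q-1)|G+\sigma^i|^2\le(p_0-1)|G|^2+c_q|\sigma^i|^2$. So Lemma \ref{ito} applies with exponent $q$ and $V=c_q|\sigma^i|^2$, or with $V=0$ if $\sigma=0$ and $q\le p_0$. At the right endpoint,
\[
S_{t_{k+1}}=|\Phi^i_k(\xi)-\Phi^i_k(\eta)+J^i|^2.
\]
At the left endpoint, Assumption \ref{A3} gives
\begin{align*}
S_{t_k}&=|w|^2+\Delta\big(2w^TF+(p_0-1)|G|^2\big)+\Delta^2|F|^2\\
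&\le(1-\bar\lambda_1\Delta)|w|^2+\bar\lambda_2\Delta\,\W_2^2(\mathcal E(\xi),\mathcal E(\eta))+\Delta^2|F|^2.
\end{align*}
All three terms are nonnegative. By Minkowski's inequality and \eqref{emp},
\[
\|S_{t_k}\|_{q/2}\le\big(1-(\bar\lambda_1-\bar\lambda_2)\Delta\big)\|\xi-\eta\|_q^2+\Delta^2\|F\|_q^2.
\]
By \eqref{lip}, $\|F\|_q^2\le2\ell^2\|\xi-\eta\|_q^2+2\|\mathbf f(\xi)-\mathbf f(\pi\xi)\|_q^2$. Use \eqref{small} and take the maximum over $i$.
\end{proof}

\section{Approximation of Invariant Measure}\label{s4}

The sequence $(\bar Y_k)$ is a homogeneous Markov chain on $(\RR^d)^M$, which we may start from any law. Let $\mathbf P$ be its one-step action on laws, and let $\Gamma_1$ denote the marginal of the first particle.

\subsection{The Exponential Ergodicity of the Numerical Solution}

\begin{theorem}\label{erg}
Let Assumptions \ref{A1} and \ref{A3} hold, and let $\Delta\le\Delta_0$. Then $\mathbf P$ has exactly one invariant probability measure $\mu^{\Delta,M,*}$. It is exchangeable and has moments of all orders. For $2\le q\le p_0$ and every exchangeable $\mu^M\in\mathcal P_q((\RR^d)^M)$,
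\begin{multline}\label{ergrate}
\W_q\big(\Gamma_1\mathbf P^k\mu^M,\Gamma_1\mu^{\Delta,M,*}\big)\vee M^{-1/2}\,\W_q\big(\mathbf P^k\mu^M,\mu^{\Delta,M,*}\big)\\
\le e^{-\gamma t_k/2}\big(|\Gamma_1\mu^M|_q+|\Gamma_1\mu^{\Delta,M,*}|_q\big).
\end{multline}
\end{theorem}

\begin{proof}
Run two chains $\bar Y,\bar Y'$ with the same noise. Lemma \ref{step} with $\xi=Y_k$, $\eta=Y_k'$ and $\sigma=0$, together with the $1$-Lipschitz property of $\pi$, gives
\begin{equation}\label{contr}
\|\bar Y_k-\bar Y'_k\|_q\le e^{-\gamma t_k/2}\|\bar Y_0-\bar Y_0'\|_q.
\end{equation}
The coefficients are bounded on truncated configurations, so $\mathbf P$ maps every law to one with moments of all orders. For the Euclidean norm on $(\RR^d)^M$ we have $\|\xi\|_q\le(\E|\xi|^q)^{1/q}\le M^{1/2}\|\xi\|_q$. Hence $\mathbf P^k$ is Lipschitz on $\mathcal P_q$ with constant $M^{1/2}e^{-\gamma t_k/2}$, which is less than $1$ for large $k$.

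By Banach's theorem $\mathbf P$ has a unique fixed point in $\mathcal P_q$, and every invariant law lies in $\mathcal P_q$. Permutations of the particles commute with $\mathbf P$, so the fixed point is exchangeable. Taking $\bar Y_0\sim\mu^M$ and $\bar Y'_0\sim\mu^{\Delta,M,*}$ in \eqref{contr} gives \eqref{ergrate}.
\end{proof}

\subsection{The Uniform-in-time Convergence Rate}

We now impose
\begin{equation}\label{H}
2\le q<p_0,\qquad p\ge\frac{q(3\alpha+2)}2,\qquad \frac{\alpha(q+2)}{2(p-q)}\le\kappa<\frac12.
\end{equation}

\begin{theorem}\label{strong}
Let Assumptions \ref{A1}--\ref{A3} and \eqref{H} hold, and let $X_0\in L^p$. For all $\Delta\in(0,1]$, $M\ge1$, $1\le i\le M$ and $k\ge0$,
\begin{align*}
\E|X^{i,M}_{t_k}-Y^i_k|^q\vee\E|X^{i,M}_{t_k}-\bar Y^i_k|^q&\le C\Delta^{q/2},\\
\E|X^{i}_{t_k}-Y^i_k|^q\vee\E|X^{i}_{t_k}-\bar Y^i_k|^q&\le C\Big(\Delta^{q/2}+\sup_{t\ge0}\varepsilon_M(\mathcal L^X_t)^q\Big).
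\end{align*}
If $p>2q$, the last supremum is at most $C\Upsilon_{M,q,p,d}$.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma \ref{fg} and \eqref{ex}. For $\Delta>\Delta_0$ the radius $R$ is bounded, so $\|Y_k\|_q+\|\bar Y_k\|_q\le C$ by \eqref{gr}, and the bounds are trivial. Assume therefore that $\Delta\le\Delta_0$. Let $Z$ be either system \eqref{Z}, and put
\[
\delta=\Delta^{1/2}+\sup_{t\ge0}\|\W_2(\nu_t,\mathcal E(Z_t))\|_q,\qquad u_k=\|Z_{t_k}-Y_k\|_q,\qquad \bar u_k=\|Z_{t_k}-\bar Y_k\|_q.
\]
The supremum equals $0$ for the IPS and $\sup_t\varepsilon_M(\mathcal L^X_t)$ for the independent copies. It thus suffices to prove $u_k\vee\bar u_k\le C\delta$.

\emph{The Euler step.} For $s\in[t_k,t_{k+1}]$ let
\[
\rho^i_s=f(Z^i_s,\nu_s)-\mathbf f^i(Z_{t_k}),\qquad \sigma^i_s=g(Z^i_s,\nu_s)-\mathbf g^i(Z_{t_k}).
\]
By Assumption \ref{A1} and Remark \ref{growth},
\[
|\rho^i_s|+|\sigma^i_s|\le C\Big((1+|Z^i_s|^\alpha+|Z^i_{t_k}|^\alpha)|Z^i_s-Z^i_{t_k}|+\W_2(\nu_s,\mathcal E(Z_s))+\W_2(\mathcal E(Z_s),\mathcal E(Z_{t_k}))\Big).
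\]
With $r=2p/(\alpha+2)$, condition \eqref{H} gives $\alpha/p+1/r\le1/q$. Hence H\"older's inequality, \eqref{emp} and \eqref{ex} yield $\|\rho_s\|_q+\|\sigma_s\|_q\le C\delta$. Since $q(\alpha+1)\le p$, the bounds \eqref{gr} and \eqref{ex} also give $\|\mathbf f(Z_{t_k})-\mathbf f(\pi Z_{t_k})\|_q\le C$. Now
\[
Z^i_{t_{k+1}}-\bar Y^i_{k+1}=\Big(\Phi^i_k(Z_{t_k})-\Phi^i_k(Y_k)+\int_{t_k}^{t_{k+1}}\sigma^i_s\,\dd B^i_s\Big)+\int_{t_k}^{t_{k+1}}\rho^i_s\,\dd s.
\]
Apply Lemma \ref{step} to the bracket and use $\Delta\le\delta^2$. For some constant $C_0$,
\begin{equation}\label{rec1}
\bar u_{k+1}\le\big((1-\gamma\Delta)u_k^2+C_0\Delta\delta^2\big)^{1/2}+C_0\Delta\delta.
\end{equation}

\emph{The truncation.} If $|z|\le R$, then $|z-\pi y|\le|z-y|$. If $|z|>R$, then $|z-\pi y|\le2|z|$. In both cases,
\[
|z-\pi y|^q\le|z-y|^q+2^qR^{q-p}|z|^p.
\]
By \eqref{radius} and \eqref{H}, $R^{q-p}\le C\Delta^{\kappa(p-q)/\alpha}\le C\Delta^{1+q/2}$. Using \eqref{ex} and enlarging $C_0$, we obtain
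\begin{equation}\label{rec2}
u_k^q\le\bar u_k^q+C_0\Delta\delta^q.
\end{equation}

\emph{Induction.} Let $N=1\vee(6C_0/\gamma)$, and recall that $\gamma\Delta\le1$. Since $\bar u_0=0$, \eqref{rec2} gives $u_0\le N\delta$. Suppose that $u_k\le N\delta$. Then \eqref{rec1} and $\sqrt{1+x}\le1+x/2$ give
\[
\bar u_{k+1}\le N\delta\Big(1-\frac{\gamma\Delta}2+\frac{C_0\Delta}{2N^2}+\frac{C_0\Delta}N\Big)\le N\delta\Big(1-\frac{\gamma\Delta}4\Big).
\]
By \eqref{rec2}, $u_{k+1}^q\le(N\delta)^q(1-\gamma\Delta/4)+C_0\Delta\delta^q\le(N\delta)^q$. Thus $u_k\vee\bar u_k\le N\delta$ for all $k$.
\end{proof}

The main theorem follows by starting from equilibrium.

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A3} and \eqref{H} hold. For all $\Delta\le\Delta_0$ and $M\ge1$, the TEM scheme has a unique invariant probability measure $\mu^{\Delta,M,*}$. It is exchangeable, belongs to $\mathcal P_p((\RR^d)^M)$, and satisfies
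\[
\W_q^q\big(\Gamma_1\mu^{\Delta,M,*},\mu^*\big)\le C\big(\Delta^{q/2}+\varepsilon_M(\mu^*)^q\big).
\]
If $p>2q$, the right side is at most $C(\Delta^{q/2}+\Upsilon_{M,q,p,d})$.
\end{theorem}

\begin{proof}
Existence, uniqueness, exchangeability and integrability are in Theorem \ref{erg}. Take $X_0\sim\mu^*$, so that $\mathcal L^X_t=\mu^*$ for all $t$. By Theorem \ref{strong},
\[
\W_q^q\big(\Gamma_1\mathbf P^k(\mu^*)^{\otimes M},\mu^*\big)\le\E|\bar Y^1_k-X^1_{t_k}|^q\le C\big(\Delta^{q/2}+\varepsilon_M(\mu^*)^q\big).
\]
Let $k\to\infty$ and use \eqref{ergrate}. The last assertion is Lemma \ref{fg}.
\end{proof}

\begin{rem}\label{compare}
Theorems 5.14--5.16 of \cite{CLLW} assume our Assumptions \ref{A1}--\ref{A3}, a sufficiently small step size, $p\ge6\alpha+2$, and
\[
2\le q<p_0\wedge\frac{2p-6\alpha}{3\alpha+2},\qquad q\le\frac p{(\alpha+2)\vee2\alpha},\qquad \frac{\alpha(q+2)}{2(p-q)}\le\kappa<\frac13.
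\]
The first of these inequalities gives $p>q(3\alpha+2)/2$, and the second gives $p>2q$. So \eqref{H} holds, and Theorems \ref{strong} and \ref{main} contain all three results.
\end{rem}

\begin{rem}\label{moments}
Moment bounds for the scheme were not needed, but the same step gives them. In Lemma \ref{ito} take exponent $p$, $V=0$ and
\[
U_t=Y^i_k+\Delta\mathbf f^i(Y_k)+\mathbf g^i(Y_k)(B^i_t-B^i_{t_k}),\qquad A_t=(p-1)(t_{k+1}-t)|\mathbf g^i(Y_k)|^2.
\]
By Assumption \ref{A2}, \eqref{emp} and \eqref{lip}, for all sufficiently small $\Delta$,
\begin{align*}
\|\bar Y_{k+1}\|_p^2&\le\big(1-(\lambda_1-\lambda_2)\Delta\big)\|Y_k\|_p^2+K\Delta+\Delta^2\big(|f(0,\boldsymbol\delta_0)|+\ell\|Y_k\|_p\big)^2\\
&\le\big(1-\tfrac12(\lambda_1-\lambda_2)\Delta\big)\|\bar Y_k\|_p^2+C\Delta.
\end{align*}
Hence $\sup_k\|\bar Y_k\|_p\le\|\bar Y_0\|_p\vee C$. Applying the inequality to the stationary chain gives $|\Gamma_1\mu^{\Delta,M,*}|_p\le C$. Thus, for $q\le p_0\wedge p$, the constant in \eqref{ergrate} is uniform in $M$ and $\Delta$.

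This argument and Theorem \ref{erg} use Assumption \ref{A1} only through \eqref{lip} with $\Delta\ell^2\to0$. That property holds by construction for the general truncation of \cite[Section 3]{CLLW}. Since $\gamma<\bar\lambda_1-\bar\lambda_2$ is arbitrary, we recover \cite[Theorems 5.2 and 5.11]{CLLW} as well, without polynomial growth.
\end{rem}

\section{Example}\label{s5}

For $\beta\in\RR$, consider the scalar MV-SDE
\[
\dd X_t=\big(\beta-2X_t-X_t|X_t|+\E X_t\big)\dd t+\tfrac12|X_t|^{3/2}\dd B_t.
\]
The case $\beta=0$ is the running example of \cite{CLLW}. Assumption \ref{A1} holds with $\alpha=1$. Assumption \ref{A2} holds with $p=9$, $\lambda_1=2$, $\lambda_2=1$ and $K=\beta^2$. The Cauchy--Schwarz inequality gives
\[
\big(|x|^{3/2}-|y|^{3/2}\big)^2\le\tfrac98(x-y)(x|x|-y|y|),
\]
so Assumption \ref{A3} holds with $p_0=8$, $\bar\lambda_1=3$ and $\bar\lambda_2=1$. For $2\le q<7/2$, $\frac{q+2}{2(9-q)}\le\kappa<\frac12$ and $\Delta\le\Delta_0$, Theorem \ref{main} gives
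\[
\W_q^q\big(\Gamma_1\mu^{\Delta,M,*},\mu^*\big)\le C\big(\Delta^{q/2}+M^{-1/2}\big).
\]
The conditions of \cite[Theorem 5.16]{CLLW} require $q<12/5$ and $\kappa<1/3$ here. For $q=2$, our range $2/7\le\kappa<1/2$ includes the value $\kappa=1/3$ used in the simulations of \cite{CLLW}.

\begin{thebibliography}{99}

\bibitem{BIK} W.-J. Beyn, E. Isaak, R. Kruse, Stochastic C-stability and B-consistency of explicit and implicit Euler-type schemes, J. Sci. Comput. 67 (2016) 955--987.

\bibitem{CLLW} Y. Cui, X. Li, Y. Liu, F. Wang, Numerical approximation to the invariant measure of McKean--Vlasov stochastic differential equations, arXiv:2401.02878. Statement numbers refer to the revised version.

\bibitem{RES} G. dos Reis, S. Engelhardt, G. Smith, Simulation of McKean--Vlasov SDEs with super-linear growth, IMA J. Numer. Anal. 42 (2022) 874--922.

\bibitem{FG} N. Fournier, A. Guillin, On the rate of convergence in Wasserstein distance of the empirical measure, Probab. Theory Related Fields 162 (2015) 707--738.

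\bibitem{HHM} A. Hudde, M. Hutzenthaler, S. Mazzonetto, A stochastic Gronwall inequality and applications to moments, strong completeness, strong local Lipschitz continuity, and perturbations, Ann. Inst. Henri Poincar\'e Probab. Stat. 57 (2021) 603--626.

\bibitem{KMS} A. Kalinin, T. Meyer-Brandis, A. Steibel, On McKean--Vlasov SDEs with polynomial drifts for SIS epidemic models, arXiv:2604.19308.

\bibitem{KNRS} C. Kumar, Neelima, C. Reisinger, W. Stockinger, Well-posedness and tamed schemes for McKean--Vlasov equations with common noise, Ann. Appl. Probab. 32 (2022) 3283--3330.

\bibitem{LMY} X. Li, X. Mao, G. Yin, Explicit numerical approximations for stochastic differential equations in finite and infinite horizons: truncation methods, convergence in $p$th moment and stability, IMA J. Numer. Anal. 39 (2019) 847--892.

\bibitem{LHG} T. Liu, Y. Hu, S. Gan, Long time strong convergence analysis of one-step methods for McKean--Vlasov SDEs with superlinear growth coefficients, arXiv:2509.09274.

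\bibitem{SNKR} S. Soni, Neelima, C. Kumar, G. dos Reis, Tamed Euler approximation for fully superlinear growth McKean--Vlasov SDE and their particle systems: sharp rates for strong propagation of chaos, convergence and ergodicity, arXiv:2510.16427.

\bibitem{SZS} Y. Sun, Y. Zhang, M. Song, Exponential ergodicity of exact and numerical solutions for McKean--Vlasov SDEs driven by L\'evy noise, arXiv:2606.18815.

\bibitem{Wang} F.-Y. Wang, Distribution dependent SDEs for Landau type equations, Stochastic Process. Appl. 128 (2018) 595--621.

\bibitem{SDAE} Weak convergence of constraint-preserving methods for stochastic differential algebraic equations with moving subspaces and non-globally Lipschitz coefficients, arXiv:2612.12484.

\bibitem{WW} X. Wu, X. Wang, Strong convergence rates for long-time approximations of SDEs with non-globally Lipschitz continuous coefficients, arXiv:2406.10582.

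\bibitem{Zakai} M. Zakai, Some moment inequalities for stochastic integrals and for solutions of stochastic differential equations, Israel J. Math. 5 (1967) 170--176.

\end{thebibliography}
\end{document}
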